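\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof that windmill snarks cannot be covered by four
  perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Esperet and Mazzuoccolo proved that their windmill construction turns
three snarks with no cover by four perfect matchings into a new snark
with the same property. We give a short self-contained proof of this
theorem. It needs no classification of perfect matchings, and comes down
to one use of the pigeonhole principle: three of the four matchings have
to cross one of two blades of the windmill, and each of these blades can
be crossed only once.

The lemma behind this argument also gives a half-page proof of the more
general theorem of M\'a\v{c}ajov\'a and \v{S}koviera that Halin snarks
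cannot be covered by four perfect matchings.
\end{abstract}

\noindent\textit{Keywords: perfect matchings, excessive index, cubic
  graphs, snarks, windmill construction.}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple. Some perfect matchings
of a graph $G$ \emph{cover} $G$ if their union is $E(G)$, and the
\emph{excessive index} $\chi'_e(G)$ is the smallest number of perfect
matchings that do so. A cubic graph is \emph{cyclically
4-edge-connected} if no edge-cut of size at most three has a cycle on
both sides. It is a \emph{snark} if, in addition, it has girth at least
five and has no proper 3-edge-coloring.

The Berge--Fulkerson conjecture is equivalent to the assertion that
$\chi'_e(G)\le 5$ for all cubic bridgeless graphs $G$~\cite{Maz}. Few
snarks need five perfect matchings. Fouquet and Vanherpe~\cite{FV} asked
whether the Petersen graph is the only one, and a second example, on 34
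vertices, was found by computer~\cite{BGHM,Hag}. Esperet and
Mazzuoccolo~\cite{EM} explained this example by their \emph{windmill
construction}. Their main theorem says that, applied to three snarks of
excessive index at least five, this construction returns another such
snark. To prove it they distinguish three types of perfect matchings on
each of the three blades of the windmill, determine which triples of
types can occur, and then follow four matchings through the blades until
the types become inconsistent.

In Section~\ref{sec:windmill} we prove this theorem by a direct count.
In a cover by four perfect matchings, each vertex meets exactly one
doubly covered edge. The positions of these edges near the center of the
windmill single out two blades, each of which is crossed by at most one
matching. However, three of the matchings must cross one of the two.

\medskip

Related families were found by Chen~\cite{Chen} and by Abreu, Kaiser,
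Labbate, and Mazzuoccolo~\cite{AKLM}, whose proof for \emph{treelike
snarks} is computer-assisted (see~\cite{MMMZ} for a stronger result on
cycle covers of these graphs). M\'a\v{c}ajov\'a and
\v{S}koviera~\cite{MS1} unified all these families as \emph{Halin
snarks}, which gives a second proof of the windmill theorem. They encode
covers as flows with values in a tetrahedron of the projective space
$PG(3,2)$, sort pairs of points into seven shapes, and study how the
building blocks transform these shapes. In Section~\ref{sec:halin}, which
is not needed for the windmill theorem, we obtain their bound on the
excessive index by counting as well.

The ingredients of our proofs are known, and we reprove them. Extending
matchings from a blade to the graph it came from is a step
of~\cite{EM}. Lemma~\ref{lem:cross} is a counting form of the fact that
a blade is a \emph{decollineator}~\cite[Theorem~5.4]{MS1}. Doubly covered
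edges are called \emph{heavy} in~\cite{MS2}, where they are counted on
4-edge-cuts of a different family of graphs, and their analogue for cycle
covers is used in~\cite{EM}. Our contribution is the two counts that
prove Theorems~\ref{th:main} and~\ref{th:halin}, which replace the
analysis of types and of shapes.

\paragraph{Notation}

Suppose that perfect matchings $M_1,M_2,M_3,M_4$, not necessarily
distinct, cover a cubic graph. At each vertex the four matchings are
distributed over three edges, and each edge receives at least one. So one
of these edges lies in two of the matchings, and the other two lie in one
each. We call edges of the first kind \emph{heavy} and edges of the
second kind \emph{light}. Thus \emph{every vertex is incident to exactly
one heavy edge}.

\section{Windmill snarks}\label{sec:windmill}

\noindent\textbf{The windmill construction}~\cite{EM}\hspace{6pt}
Indices are taken modulo 3. For each $i$, let $G_i$ be a snark with an
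edge $x_iy_i$, and call $H_i=G_i-\{x_i,y_i\}$ a \emph{blade}. Write
$x_i^0,x_i^1$ for the neighbors of $x_i$ in $H_i$, and $y_i^0,y_i^1$ for
those of $y_i$. The graph $G$ consists of the three disjoint blades, three
new paths $A_i=a_ic_ib_i$, a new vertex $u$ adjacent to $c_0,c_1,c_2$, and
the six \emph{pairs} of edges
\[
X_i=\{x_i^0a_{i-1},\,x_i^1b_{i-1}\},\qquad
Y_i=\{y_i^0a_{i+1},\,y_i^1b_{i+1}\}
\]
(see Figure~\ref{fig:windmill}). We identify the edges of $X_i$ and $Y_i$
with the edges of $G_i$ that join $H_i$ to $x_i$ and to $y_i$,
respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,fill,inner sep=1.6pt}]
\foreach \y in {0.5,-0.5}{
  \draw (-0.7,\y)--(11.1,\y);
  \draw[dotted] (-1.2,\y)--(-0.7,\y) (11.1,\y)--(11.6,\y);}
\foreach \x/\i in {2/0,6/1,10/2}{
  \node[draw,fill=gray!20,rounded corners,minimum width=1.1cm,
        minimum height=1.6cm] at (\x,0) {$H_{\i}$};}
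\node[v,label=below:$u$] (u) at (4.6,-2.5) {};
\foreach \x/\i in {0/1,4/2,8/0}{
  \node[v,label=above:$a_{\i}$] (a\i) at (\x,0.5) {};
  \node[v,label=below left:$b_{\i}$] (b\i) at (\x,-0.5) {};
  \node[v,label=right:$c_{\i}$] (c\i) at (\x+0.6,-1.3) {};
  \draw (a\i)--(c\i)--(b\i) (c\i)--(u);}
\end{tikzpicture}
\caption{The windmill, unrolled. The edges leaving on the right return on
  the left.}\label{fig:windmill}
\end{figure}

We begin with the girth and the connectivity, which play no part in the
covering argument.

\begin{lemma}\label{lem:snark}
The graph $G$ is cubic and cyclically 4-edge-connected, and its girth is
at least five.
\end{lemma}

\begin{proof}
All degrees are three by construction. Deleting the blades leaves a
tree, so a cycle $C$ that is not contained in a blade contains a path
with interior in some $H_i$ and end-edges in $X_i\cup Y_i$. In $G_i$ the
edges of this path form a cycle, possibly after adding $x_iy_i$, so there
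are at least four of them. The ends of the path are distinct in $G$, so
$C$ has length at least five. So does every cycle within a blade.

In a cubic graph, at least $n+2$ edges leave an induced forest on
$n\ge1$ vertices. Hence every edge-cut of $G_i$ of size at most three
consists of the three edges at one vertex. In particular $H_i$, which
sends out only four edges, is connected. The set
$B_i=V(H_i)\cup\{c_{i-1},c_{i+1}\}$ is the set of branch vertices of a
subdivision $S_i\subseteq G$ of $G_i$, in which five edges are subdivided
once, by $a_{i\pm1}$, $b_{i\pm1}$ and $u$.

Color $V(G)$ red and blue so that at most three edges are bichromatic. We
must show that one color class induces a forest. If each $B_i$ is
monochromatic, then these pairwise intersecting sets have the same color,
and the vertices outside them are independent. So assume that $B_0$
contains both colors. This gives an edge-cut of $G_0$ of size at most
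three. Hence a single vertex $v$ of $B_0$ is, say, blue, and all
bichromatic edges of $G$ lie on the three paths of $S_0$ that represent
the edges at $v$. The graph $G-B_0$ is connected and has no edge of
$S_0$, so it is monochromatic. It is red, because some subdividing vertex
of $S_0$ lies on none of these three paths. Thus $v$ is the only blue
vertex.
\end{proof}

Since $H_i$ has an even number of vertices, $|M\cap X_i|$ and
$|M\cap Y_i|$ have the same parity for every perfect matching $M$ of $G$.
We say that $M$ \emph{crosses} $H_i$ if they are odd, that is, both equal
to one.

\begin{lemma}\label{lem:cross}
Let $\chi'_e(G_i)\ge5$, and let $M_1,M_2,M_3,M_4$ be perfect matchings
covering $G$. If $X_i$ and $Y_i$ each contain a light edge, then at most
one of the four matchings crosses $H_i$.
\end{lemma}

\begin{proof}
For $P\in\{X_i,Y_i\}$ we have $\sum_k|M_k\cap P|\le 1+2$. Suppose that
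$M_1$ and $M_2$ cross $H_i$. Then $|M_3\cap P|+|M_4\cap P|\le1$, so no
$M_k$ contains a whole pair of $H_i$, and some $M_k$ does not cross
$H_i$. Restrict the matchings to $E(H_i)\cup X_i\cup Y_i$. Those that
cross $H_i$ become perfect matchings of $G_i$. The others miss both
pairs, and become perfect matchings of $G_i$ when we add $x_iy_i$. These
four perfect matchings cover $G_i$, a contradiction.
\end{proof}

We can now prove the theorem of Esperet and Mazzuoccolo.

\begin{theorem}\label{th:main}
If the snarks $G_0,G_1,G_2$ have excessive index at least five, then
every graph $G$ that the windmill construction produces from them is a
snark of excessive index at least five.
\end{theorem}

\begin{proof}
Suppose that four perfect matchings, not necessarily distinct, cover $G$.
We may assume that $uc_1$ and $uc_2$ are light. For $j\in\{1,2\}$, the
heavy edge at $c_j$ then ends in $a_j$ or $b_j$. The other two edges at
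that end are light, so both pairs attached to $A_j$ contain a light edge.
Also, $a_0$ is joined by a light edge to $H_1$ or $H_2$, by symmetry to
$H_1$. So Lemma~\ref{lem:cross} applies to $H_0$ and to $H_1$, and at
most two of the matchings cross $H_0$ or $H_1$.

But three of the matchings avoid the light edge $uc_2$. Each of them
matches one of $a_2,b_2$ to $c_2$ and the other into $H_0$ or $H_1$, and
therefore crosses that blade. This contradiction shows that
$\chi'_e(G)\ge5$. In particular $G$ is not 3-edge-colorable, and by
Lemma~\ref{lem:snark} it is a snark.
\end{proof}

\section{Halin snarks}\label{sec:halin}

The construction of~\cite{MS1} replaces the star centered at $u$ by a
plane tree, and the paths $A_i$ by pieces of arbitrary cubic bipartite
graphs.

\medskip

\noindent\textbf{The Halin construction}\hspace{6pt}
Let $T$ be a plane tree whose inner vertices have degree three, with
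leaves $\ell_1,\dots,\ell_n$ in cyclic order, where $n\ge3$. Indices are
now taken modulo $n$. For each $i$, let $G_i$ be a cubic bridgeless graph
with an edge $x_iy_i$. As before, let $H_i=G_i-\{x_i,y_i\}$, and let $X_i$
and $Y_i$ be the pairs of edges joining $H_i$ to $x_i$ and to $y_i$. Let
$J_i$ be obtained from a cubic bipartite graph by deleting the vertices
of a path $p_iq_ir_i$.

The cubic graph $G$ consists of all the $H_i$ and $J_i$ and the tree $T$
without its leaves, joined as follows. The edges of $X_i$ are redirected
to the two neighbors of $p_i$ in $J_i$, one to each. Likewise, the edges
of $Y_{i-1}$ are redirected to the two neighbors of $r_i$ in $J_i$.
Finally, the edge $s_i$ of $T$ at $\ell_i$ is redirected to the neighbor
of $q_i$ in $J_i$. Windmills arise when $n=3$ and each bipartite graph is
$K_{3,3}$.

\medskip

The edges of $Y_{i-1}\cup X_i$ end in one class of the bipartition of
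$J_i$, and $s_i$ ends in the other class, which has one vertex fewer. So
every perfect matching $M$ of $G$ satisfies
\begin{equation}\label{eq:bip}
|M\cap(Y_{i-1}\cup X_i)|=1+|M\cap\{s_i\}|.
\end{equation}
The definition of crossing and the proof of Lemma~\ref{lem:cross} involve
only one blade and its two pairs, so they apply here unchanged.

\begin{theorem}[M\'a\v{c}ajov\'a and \v{S}koviera~\cite{MS1}]\label{th:halin}
If $\chi'_e(G_i)\ge5$ for all $i$, then every graph $G$ produced by the
Halin construction satisfies $\chi'_e(G)\ge5$.
\end{theorem}

\begin{proof}
Suppose that $M_1,M_2,M_3,M_4$ cover $G$. Let $D$ be the perfect matching
formed by the heavy edges, and let $t_i$ be the number of indices $k$
such that $M_k$ crosses $H_i$. For $P\in\{X_i,Y_i\}$ we have
\begin{equation}\label{eq:par}
t_i\equiv\sum_k|M_k\cap P|\equiv|D\cap P|\pmod 2 .
\end{equation}

Two leaves of $T$ have a common neighbor, so $D$ misses one of
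$s_1,\dots,s_n$. Summing~\eqref{eq:bip} for $M=D$ gives
$\sum_i|D\cap(X_i\cup Y_i)|<2n$. The $n$ terms are even, so for some $i$
all edges of $X_i\cup Y_i$ are light. Then $t_i$ is even
by~\eqref{eq:par}, and so $t_i=0$ by Lemma~\ref{lem:cross}.

The path of $T$ from $\ell_i$ to $\ell_{i+1}$ has at least two edges, so
it has a light edge $e$. As $T$ is plane, the leaves of $T$ on the same
side of $e$ as $\ell_{i+1}$ are $\ell_{i+1},\dots,\ell_j$ for some
$j\ne i$. Hence $\{e\}\cup Y_i\cup X_j$ is an edge-cut of $G$ of size
five. Since $G$ is cubic, its sides have odd order, and every $M_k$ meets
it in an odd number of edges. As $t_i=0$, every $M_k$ meets $Y_i$ in an
even number of edges. So $M_k$ crosses $H_j$ exactly when it avoids $e$,
and $t_j=3$. By~\eqref{eq:par}, both $X_j$ and $Y_j$ then contain a light
edge, which contradicts Lemma~\ref{lem:cross}.
\end{proof}

\section{Open problems}

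The planarity of $T$ is used only once, to find the edge-cut of size five
in the last paragraph above. We do not know for which other cyclic orders
of the leaves Theorem~\ref{th:halin} remains true.

Both of our counts rely on the 4-edge-cuts around the blades. They
therefore say nothing about H\"agglund's question~\cite{Hag} whether the
Petersen graph is the only cyclically 5-edge-connected snark that needs
five perfect matchings.

\end{document}
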